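\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Universal joint limiting laws for high-dimensional independence tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many tests of high-dimensional independence are symmetric functions of the $p(p-1)/2$ pairwise correlations. Their joint limiting laws have been derived for one family of statistics at a time. We prove that the whole unlabelled list of correlations behaves as an i.i.d.\ sample. For $n$ normal observations, the total variation distance between the ordered sample correlations and an ordered i.i.d.\ sample tends to zero if and only if $p<n$. It equals $n^{-1/2+o(1)}$ when $n-p\to\infty$, is at most $n^{-1/6+o(1)}$ for all $p<n$, and equals one for $p\ge n$. By contrast, the correlation matrix itself is close to a matrix with independent entries only when $p\ll n^{1/3}$. For arbitrary $p$, we couple the pairwise $p$-values with independent uniform variables so closely that sums, extremes and higher criticism agree simultaneously. The coupling is model-free. It applies to the $p$-values of any statistic over even permutations, under any marginal distributions, with no relation between $n$ and $p$. We deduce a test with three asymptotically independent components. For normal data it attains the sharp sparse detection boundary over the entire sparsity range whenever $\log p=o(n)$.
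\end{abstract}

\section{Introduction}

Independence among many variables is assumed in multiple testing, classification and panel data analysis, and the assumption often has to be checked when the number of variables is comparable to the sample size or far larger. Suppose that we observe $n$ independent copies of $\mathbf x=(x_1,\ldots,x_p)'$, and write $X_1,\ldots,X_p$ for the columns of the data matrix. We consider
$$\mathbf H_0:\ x_1,\ldots,x_p\ \text{are mutually independent}.$$
Let $\cE$ be the set of the $N=p(p-1)/2$ pairs of indices. The usual tests compute a correlation $r_e$ for each $e\in\cE$ and aggregate these numbers in one of three ways.
\begin{itemize}
\item Sums, such as $\sum_e r_e^2$, are aimed at dense alternatives (Schott, 2005).
\item Extremes, such as $\max_e|r_e|$, are aimed at very sparse alternatives (Jiang, 2004; Cai and Jiang, 2011, 2012).
\item Counts of exceedances over many thresholds are aimed at the range in between (Donoho and Jin, 2004; Chen, Qiu and Zhang, 2023).
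\end{itemize}

Combining such tests requires their joint null law. Li and Xue (2015) proved that the sum of squares and the maximum are asymptotically independent when $\log p=o(n^{1/6})$, for sample covariances and for Spearman correlations. They also raised the problem of finding an optimal test against general alternatives. Further joint laws were obtained for $U$-statistics of several orders (He et al., 2021), for sample correlations (Feng et al., 2022), for the point process of large entries (Heiny and Kleemann, 2023), for $L$-statistics (Zhao and Ma, 2026) and for $L_q$ norms of rank correlations (Zhao, Wang and Feng, 2026). Shi (2026) isolates the inclusion--exclusion argument that many of the proofs share. For normal data, the result of Jiang and Pham (2025) gives the Kolmogorov--Smirnov limit for the empirical distribution of the $r_e$, with no relation between $n$ and $p$.

The limits in this literature are the ones that independent entries would produce. The entries, however, are far from independent. A Wishart matrix is close in total variation to a matrix with independent entries only if $p^3/n\to0$ (Jiang and Li, 2015; Bubeck et al., 2016), and the same threshold governs the correlation matrix; see Mao and Wee (2026). Brennan, Bresler and Huang (2021) relax this condition by hiding some of the entries. Hiding entries does not explain the laws above, which involve all of them.

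In this work we keep all the entries and hide their positions. Theorem~\ref{tv} shows that for normal data this moves the total variation threshold from $p\asymp n^{1/3}$ to exactly $p=n$. Below that threshold, every symmetric statistic has asymptotically the same law as for independent entries. Theorem~\ref{couple} gives a weighted strong approximation that is model-free and holds for all $p$. Theorems~\ref{joint} and~\ref{power} give the resulting joint law of the three types of statistics, and a combined test that attains the sparse detection boundary.

Section~2 states the total variation law and Section~3 the model-free law. Section~4 treats the size and power of the test. Section~5 discusses what remains open, and Section~6 contains the proofs.

\section{Joint Limiting Law}

In this section $\mathbf x$ is normal with independent nondegenerate coordinates, and $R=(r_{ij})$ is the Pearson sample correlation matrix. Each $r_e$ has the law $\mu$ with density proportional to $(1-x^2)^{(n-4)/2}$ on $(-1,1)$. Let $r_1^*,\ldots,r_N^*$ be independent with law $\mu$. Using parentheses for order statistics, define
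$$\Delta_{n,p}=\sup_{B}\Big|P\big((r_{(1)},\ldots,r_{(N)})\in B\big)-P\big((r^*_{(1)},\ldots,r^*_{(N)})\in B\big)\Big|,$$
where $B$ ranges over the Borel subsets of $\R^N$.

\begin{theorem}\label{tv}
Let $n\ge4$. If $p\ge n$, then $\Delta_{n,p}=1$. For every $\varepsilon>0$ there are constants $c_\varepsilon,C_\varepsilon>0$ such that, whenever $3\le p<n$,
$$c_\varepsilon\, n^{-\frac12-\varepsilon}\ \le\ \Delta_{n,p}\ \le\ C_\varepsilon\, n^{-\frac12+\frac1{n-p+2}+\varepsilon}.$$
\end{theorem}

\textbf{Remark 1}: When $p<n$, the two ordered lists can be constructed so that they are identical with probability tending to one. Any collection of measurable symmetric statistics therefore has asymptotically the same joint law under both models. The collection may be infinite and may depend on $n$. It may include spacings, data-driven thresholds, or the number of rejections of a multiple testing rule. The transition occurs in one step: $\Delta_{n,n-1}\to0$, while $\Delta_{n,n}=1$.

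\smallskip
\textbf{Remark 2}: The proof starts from a Stein kernel given by the gradients of the $r_e$ on a product of spheres. This device goes back to Meckes (2009); see also Ledoux, Nourdin and Peccati (2015). The squared norm of the off-diagonal part of the kernel is of order $p^3/n$, which gives only the classical threshold. The new step concerns what survives when the labels are hidden. Entries with nearly equal values can then be interchanged, so the kernel may be replaced by its projection on piecewise polynomials of the values, and this projection is small. Han and Niles-Weed (2024) studied a different effect of shuffling, for independent variables with unequal marginal laws.

\section{Model-Free Joint Limiting Law}

We now allow any $p$ and any measure of dependence, and we pass from statistics to their $p$-values $P_{ij}$. We use the following condition.
\begin{itemize}
\item[(H)] $P_{ij}=w_{ij}(U_i,U_j,\xi_{ij})$, where all the $U_i$ and $\xi_{ij}$ are mutually independent. Each $P_{ij}$ is uniform on $(0,1)$ conditionally on $U_i$, and also conditionally on $U_j$.
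\end{itemize}
The remaining dependence is measured by
$$\lambda=\max_{i<j}\ \sup_{u,a,b}\big|E\big[(\one\{P_{ij}\le u\}-u)\,a(U_i)\,b(U_j)\big]\big|,$$
where $0<u<1$, $Ea(U_i)^2\le1$ and $Eb(U_j)^2\le1$. We allow (H) to hold conditionally on an auxiliary variable. In that case $\lambda$ denotes a nonrandom upper bound for the conditional quantity.

Let $T(X_i,X_j)$ be any real statistic that is unchanged when the same permutation is applied to both columns. With $\pi$ uniform on the group $A_n$ of even permutations and $\xi_{ij}$ uniform on $(0,1)$, its permutation $p$-value is
\begin{equation}\label{perm}
P_{ij}=P_\pi\big(T(X_i,\pi X_j)>T(X_i,X_j)\big)+\xi_{ij}P_\pi\big(T(X_i,\pi X_j)=T(X_i,X_j)\big).
\end{equation}

\begin{lemma}\label{gap}
Let $n\ge6$. Under $\mathbf H_0$, each of the following arrays has the law of an array satisfying (H).
\begin{itemize}
\item[(a)] The one-sided or two-sided $p$-values of Pearson correlations, for normal data. Here $\lambda\le(n-1)^{-1/2}$.
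\item[(b)] The $p$-values \eqref{perm}, for any $T$ and any marginal distributions. Here $\lambda\le(n-1)^{-1/2}$.
\item[(c)] The usual exact $p$-values of a rank statistic, randomized at atoms, for continuous marginal distributions. Here $\lambda\to0$ as $n\to\infty$, provided that exchanging two entries of one column changes the $p$-value by $o_P(1)$.
\end{itemize}
\end{lemma}

The proviso in (c) holds for Spearman's and Kendall's correlations. Indeed, an exchange moves the standardized statistic by $O(n^{-1/2})$, and its limiting law is continuous. The lemma rests on the quasirandomness of groups without small representations (Gowers, 2008).

Let $P_e^*$, $e\in\cE$, be independent and uniform on $(0,1)$. Put
$$Q(u)=\#\{e:P_e\le u\},\qquad Q^*(u)=\#\{e:P^*_e\le u\}.$$

\begin{theorem}\label{couple}
Assume (H), and put $\eta=\max(\lambda,1/p)$ and $\kappa=1/400$. There are an absolute constant $C$ and a coupling of the two arrays such that, with probability at least $1-C\eta^\kappa$,
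\begin{equation}\label{weighted}
|Q(u)-Q^*(u)|\le C\eta^\kappa\sqrt N\,\min(u,1-u)^{\frac12+\kappa}\qquad\text{for all }0<u<1 .
\end{equation}
\end{theorem}

The exponent in \eqref{weighted} exceeds $1/2$, so the relative accuracy improves in the tails. This has two consequences.

\begin{coro}\label{cor}
Suppose that $\eta\to0$. Under this coupling, the following hold with probability tending to one.
\begin{itemize}
\item[(a)] The $\lfloor p^\kappa\rfloor$ smallest $p$-values of the two arrays coincide.
\item[(b)] For every monotone function $a$ on $(0,1)$ with mean zero and variance one,
$$N^{-1/2}\Big|\sum_e a(P_e)-\sum_e a(P_e^*)\Big|\le C\eta^\kappa .$$
\end{itemize}
\end{coro}

\textbf{Remark 3}: A rank statistic is a monotone function of its randomized $p$-value. Part (b) thus covers all power sums and thresholded sums of absolute rank correlations at once, jointly with the extremes in (a). No moderate deviation estimate is involved, and hence no growth condition on $p$ arises. The assumption $\lambda\to0$ cannot be dropped. For normal data with $n$ fixed and $p\to\infty$, the normalized sum $\sum_e r_e$ has a shifted and scaled chi-squared limit.

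\section{High-Dimensional Independence Tests}

Let $a_n$ be decreasing functions on $(0,1)$ with mean zero and variance one, such that the $a_n^2$ are uniformly integrable. For example, $a_n(P_e)$ may be the standardized square of a Pearson or Spearman correlation. With $b_N=\sqrt{2\log\log N}$, define
$$Z_1=\frac1{\sqrt N}\sum_e a_n(P_e),\qquad Z_2=N\min_eP_e,\qquad Z_3=b_N\,HC-b_N^2-\tfrac12\log\log\log N+\tfrac12\log(4\pi),$$
where
$$HC=\sup_{(\log N)^3/N\le u\le1/\log N}\frac{Q(u)-Nu}{\sqrt{Nu(1-u)}} .$$
The corresponding $p$-values are $\pi_1=1-\Phi(Z_1)$, $\pi_2=1-e^{-Z_2}$ and $\pi_3=1-\exp(-e^{-Z_3})$. Our test is Fisher's combination
$$TS=\one\{-2\log(\pi_1\pi_2\pi_3)\ge\chi^2_{6,\alpha}\},$$
where $\chi^2_{6,\alpha}$ is the upper $\alpha$ quantile of $\chi^2_6$.

\begin{theorem}\label{joint}
Assume (H), with $p\to\infty$ and $\lambda\to0$. Then $(Z_1,Z_2,Z_3)$ converges in law to a vector of independent standard normal, standard exponential and standard Gumbel variables. Consequently $P(TS=1)\to\alpha$.
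\end{theorem}

In particular, the asymptotic independence found by Li and Xue (2015) for Spearman correlations holds whenever $\min(n,p)\to\infty$.

To study power, let $\mathbf x$ be normal with correlation matrix $\Sigma=(\sigma_{ij})$, and use two-sided Pearson $p$-values. Fix $\beta\in(1/2,1)$ and $\vartheta>0$. Let $\mathcal C(\beta,\vartheta)$ consist of all $\Sigma$ with at most $p$ nonzero entries above the diagonal, at least $N^{1-\beta}$ of which satisfy $|\sigma_{ij}|\ge\sqrt{2\vartheta\log N/n}$. The positions and signs of the entries are arbitrary. The boundary of Ingster (1997) and Donoho and Jin (2004) for independent normal means is
$$\vartheta^*(\beta)=\begin{cases}\beta-1/2,&\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&\beta>3/4.\end{cases}$$

\begin{theorem}\label{power}
Let $p\to\infty$ and $\log p=o(n)$.
\begin{itemize}
\item[(a)] If $\vartheta>\vartheta^*(\beta)$, then $\inf_{\Sigma\in\mathcal C(\beta,\vartheta)}P_\Sigma(TS=1)\to1$.
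\item[(b)] If $\vartheta<\vartheta^*(\beta)$, then for every sequence of tests of asymptotic level $\alpha$, the infimum of the power over $\mathcal C(\beta,\vartheta)$ has limit superior at most $\alpha$.
\end{itemize}
\end{theorem}

\textbf{Remark 4}: Chen, Qiu and Zhang (2023) showed that $\vartheta^*$ is a lower bound for covariance testing, and they attained it over part of the range of $\beta$. Part (b) is a version of their lower bound for the present class. Part (a) attains the boundary for every $\beta\in(1/2,1)$ and every subexponential dimension.

\section{Discussion}

Under independence, the pairwise correlations lose their dependence once their positions are ignored. For normal data this holds in total variation exactly when the sample correlation matrix is nonsingular. In every dimension it holds to the accuracy required by sums, extremes and higher criticism.

Some questions remain. The bounds in Theorem~\ref{tv} do not match when $n-p$ is bounded, and we do not know whether that theorem extends to smooth non-normal data. For such data Theorem~\ref{couple} concerns permutation $p$-values, and it does not treat raw sample covariances. We have not optimized $\kappa$. For particular statistics, direct arguments such as those of Li and Xue (2015) give faster rates.

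\section{Proofs}

\subsection{Preliminaries for Theorem \ref{tv}}

Put $d=n-1$. After centering and normalizing the columns, $r_{ij}=\langle u_i,u_j\rangle$, where the $u_i$ are independent and uniform on the unit sphere of $\R^d$. The $r_e$ are pairwise independent. Their density is $f(x)=c_d(1-x^2)^{(d-3)/2}$ with $c_d\asymp\sqrt d$, and $P(|r_e|>y)\le2e^{-dy^2/2}$.

Let $3\le p\le d$ and $m=n-p\ge1$. The vector $r=(r_e)$ has density $\rho(r)\propto(\det R)^{(m-2)/2}$ on $\{R\succ0\}$ (Muirhead, 1982, Chapter 5). Write $\Omega=R^{-1}$.

Fix $0<\varepsilon\le1/10$. In Sections 6.1--6.3, constants depend only on $\varepsilon$, and $d$ is large. A quantity is \emph{negligible} if it is $O(d^{-a})$ for every $a$, uniformly in $p$. Set
$$L=d^\varepsilon,\quad x_0=L/\sqrt d,\quad s=\lceil1/\varepsilon\rceil,\quad k=\lceil10/\varepsilon\rceil,\quad m'=\min(m,s),\quad A=d^{1/(m'+2)},$$
$$T=Apd/m,\qquad D=L^2Ad/m,\qquad \delta_0=1/(L\sqrt m\,D),\qquad Y=\tr\Omega/T .$$
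We use the cutoff $\chi=\exp(-Y^s)$ on $\{R\succ0\}$, with $\chi=0$ elsewhere. Let $\cK=[-x_0,x_0]^{\cE}$. The event $r\notin\cK$ has negligible probability. Let
$$\cG=\Big\{R\succ0:\ Y^s\le L,\ \ \max_i\Omega_{ii}\le D,\ \ \max_{i\ne j}|\Omega_{ij}|\le LD/\sqrt m\Big\}.$$

\begin{lemma}\label{cut}
(a) $E\chi\one_{\cG^c}$ is negligible.

(b) $E(1-\chi)\le CA^{-m'/2}$.

(c) Let $r\in\cG$, and fix at most $k+1$ coordinates. In these coordinates $\rho\chi$ extends holomorphically to the polydisc of radius $2\delta_0$ around $r$, and there $|\rho\chi|\le C\rho\chi(r)$.
\end{lemma}

\begin{proof}
Let $R$ be the normalization of a standard Wishart matrix $W$ with $d$ degrees of freedom, so that $\Omega_{ii}=W_{ii}(W^{-1})_{ii}$. Outside an event of negligible probability, all $W_{ii}$ lie in $[d/2,2d]$. Put $\zeta_i=p(W^{-1})_{ii}/\tr W^{-1}$. Given the eigenvalues of $W$, this is a convex combination of $pv_1^2,\ldots,pv_p^2$, where $v$ is uniform on the unit sphere of $\R^p$. So it has conditional mean one and bounded conditional moments of every order.

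(a) Outside an event of negligible probability, $\max_i\zeta_i\le L/4$, and hence $\Omega_{ii}\le L\tr\Omega/p$. This is at most $D$ when $Y^s\le L$. The partial correlation $-\Omega_{ij}/\sqrt{\Omega_{ii}\Omega_{jj}}$ has the law of an inner product of uniform unit vectors in $\R^{m+1}$. It therefore exceeds $L/\sqrt m$ in absolute value with negligible probability. Finally, $\chi<e^{-L}$ when $Y^s>L$.

(b) By the Paley--Zygmund inequality, $\zeta_1\ge1/2$ with conditional probability at least $c$. Also $1/(W^{-1})_{11}\sim\chi^2_m$, and $P(\chi^2_m\le tm)\le(et)^{m/2}$. Thus $Y_0=m\tr W^{-1}/p$ satisfies
$$P(Y_0>y)\le CP(\chi^2_m<2m/y)\le Cy^{-m'/2}.$$
When all $W_{ii}\le2d$, we have $1-\chi\le\min\{1,(2Y_0/A)^s\}$. Integrating the tail bound proves (b), since $s>m'/2$.

(c) Let $R'$ be a point of the polydisc and $B=\Omega^{1/2}(R'-R)\Omega^{1/2}$. The matrix $R'-R$ has zero diagonal and at most $2k+2$ nonzero entries. Hence
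$$\|B\|_F\le C\delta_0D=\frac C{L\sqrt m},\qquad |\tr B|\le C\delta_0\frac{LD}{\sqrt m}=\frac Cm .$$
So $|\log\det(I+B)|\le C/m$, and $\rho$ changes by a bounded factor. Moreover $\tr R'^{-1}=\tr\Omega(I+B)^{-1}=(1+O(1/L))\tr\Omega$. Since $Y^s\le L$, the exponent in $\chi$ changes by $O(1)$.
\end{proof}

Write the density of $(r_{12},r_{13},r_{23})$ as $\Lambda(x,y,z)f(x)f(y)f(z)$.

\begin{lemma}\label{tri}
If $|x|,|y|,|z|\le x_0$, then $\Lambda(x,y,z)\le C$. Moreover,
$$\iiint_{|x|,|y|\le x_0}(z-xy)^2\Lambda^2\,d\mu(x)\,d\mu(y)\,d\mu(z)\le C/d .$$
\end{lemma}

\begin{proof}
We have $r_{23}=xy+\sqrt{(1-x^2)(1-y^2)}\,w$, where $w$ is an inner product of uniform unit vectors in $\R^{d-1}$, independent of $(x,y)=(r_{12},r_{13})$. Put $J=(1-x^2)(1-y^2)(1-z^2)$ and $J_0=1-x^2-y^2-z^2+2xyz$. Then
$$\Lambda=(c_{d-1}/c_d)\,J^{-1/2}(J_0/J)_+^{(d-4)/2}.$$
Since $J_0-J\le2xyz-z^2(x^2+y^2)\le2|xyz|(1-|z|)$, we get $J_0/J\le1+Cx_0^2|z|$ when $|x|,|y|\le x_0$. Therefore $\Lambda\le C(1-z^2)^{-1/2}e^{CL^2|z|}$. Both claims follow, because $L^4\le\sqrt d$.
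\end{proof}

\subsection{The effect of hiding the labels}

Define an $\cE\times\cE$ matrix $\Gamma$ by
$$\Gamma_{ij,il}=r_{jl}-r_{ij}r_{il}\qquad(i,j,l\text{ distinct}),$$
with all other entries, including the diagonal, equal to zero. We regard $\Gamma$ as a polynomial in $r\in\R^\cE$. An arbitrary permutation $\pi$ of $\cE$ acts on $\R^\cE$ by permuting coordinates. The next lemma is the main step.

\begin{lemma}\label{key}
Let $H(r)$ be a measurable $\cE\times\cE$ matrix that vanishes for $r\notin\cK$. Suppose that $\|H\|_F\le1$ and $H(\pi r)=\pi H(r)\pi'$ for every permutation $\pi$ of $\cE$. Then
$$|E\,\chi\langle\Gamma,H\rangle|\le CL^6A/\sqrt d .$$
\end{lemma}

\begin{proof}
Choose $S\subset\cE$ uniformly among the subsets of size $\lfloor N/2\rfloor$, and let $S'=\cE\setminus S$. For $e\ne e'$, the probability that $(e,e')\in S\times S'$ is a constant that is at least $1/4$. Since $\Gamma$ has zero diagonal, it suffices to prove the bound for a fixed $S$, with $\Gamma$ and $H$ restricted to $S\times S'$.

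Divide $[-x_0,x_0]$ into $K=\lceil2L^5A\sqrt{d/m}\rceil$ equal bins. Their length $\delta$ satisfies $\delta\le\delta_0/L$ and $dx_0\delta\le1$. Hence $f$ varies by a bounded factor on each bin. Call a bin $B$ \emph{heavy} if $N\mu(B)\ge L$, and \emph{light} otherwise.

For $r\in\cK$, let $\Pi=\Pi(r)$ be the orthogonal projection of $\R^S$ onto the following subspace. A vector $v$ belongs to it if, for each heavy bin $B$, there is a polynomial $q_B$ of degree less than $k$ with $v_e=q_B(r_e)$ for all $e\in S$ such that $r_e\in B$. Define $\tilde\Pi$ on $\R^{S'}$ in the same way. Then
\begin{equation}\label{split}
H=\Pi H\tilde\Pi+(I-\Pi)H+\Pi H(I-\tilde\Pi).
\end{equation}

\emph{Step 1: the last two terms of \eqref{split}.} Let $G$ be the column of $(I-\Pi)H$ with index $e'$. Then $|G|\le1$, $\Pi G=0$, and $G(\pi r)=\pi G(r)$ for every permutation $\pi$ of $S$. Put $\theta(r)=(\rho\chi\,\Gamma_{ee'})_{e\in S}$. Let $\bar\theta(r)$ be the average of $\pi^{-1}\theta(\pi r)$ over all permutations of $S$. A change of variables gives
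\begin{equation}\label{sym}
\Big|E\,\chi\sum_{e\in S}\Gamma_{ee'}G_e\Big|=\Big|\int\langle\bar\theta,G\rangle\,dr\Big|\le\int_\cK|(I-\Pi)\bar\theta|\,dr .
\end{equation}

Fix $r\in\cK$ with distinct coordinates. A heavy bin containing at most $k$ of the points $r_e$, $e\in S$, imposes no constraint. In any other heavy bin, choose $k$ of these points, $r_{e_1},\ldots,r_{e_k}$, that maximize the absolute Vandermonde determinant. Their Lagrange polynomials $q_1,\ldots,q_k$ are then bounded by one at each of the remaining points $r_{e_0}$ in the bin. Interpolating at the chosen points, we see that $|(I-\Pi)\bar\theta|$ is at most $\sqrt N$ times the largest of the residuals
$$|\mathcal R\bar\theta(r)|,\qquad\text{where}\quad\mathcal Rv=v_{e_0}-\sum_{j=1}^kq_j(r_{e_0})v_{e_j}.$$

Fix one residual and let $J=\{e_0,\ldots,e_k\}$. Group the permutations of $S$ into cosets $\{\pi\tau:\tau\text{ permutes }J\}$. Let $\theta_\pi(y)$ be the average of $(\pi\tau)^{-1}\theta(\pi\tau y)$ over one coset. It satisfies $\theta_\pi(\tau y)=\tau\theta_\pi(y)$.

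Suppose first that the coset has a member, which we may call $\pi$, with $\pi r\in\cG$. Let $r^\circ$ be obtained from $r$ by moving the coordinates in $J$ to the midpoint of the bin. By Lemma~\ref{cut}(c), $\theta_\pi$ is holomorphic in these coordinates on the polydisc of radius $\delta_0$ around $r^\circ$. Its components are bounded there by $C\rho\chi(\pi r)$. Apply Cauchy's estimate to $t\mapsto\theta_\pi(r^\circ+t(r-r^\circ))$ on $|t|\le L$. It shows that each component of $\theta_\pi(r)$ is within $CL^{-k}\rho\chi(\pi r)$ of its Taylor polynomial at $r^\circ$ of total degree less than $k$.

The Taylor polynomial inherits the symmetry of $\theta_\pi$. Its component $e\in J$ is symmetric in the variables $y_{e''}$, $e''\in J\setminus\{e\}$. So it is a polynomial in their power sums and in $y_e$. Adding and subtracting powers of $y_e$, we can write it as
$$\sum_{i<k}y_e^i\,s_i(y),$$
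where the $s_i$ are symmetric in all the variables indexed by $J$. By symmetry, the same $s_i$ serve for every $e\in J$. At $y=r$ the $k+1$ components are thus values of a single polynomial of degree less than $k$, and $\mathcal R$ annihilates them. Hence $|\mathcal R\theta_\pi(r)|\le CL^{-k}\rho\chi(\pi r)$. Since a coset has $(k+1)!$ members, this is at most $CL^{-k}$ times the average of $\rho\chi(\pi\tau r)$ over the coset.

If the coset has no such member, then $|\mathcal R\theta_\pi(r)|$ is at most $C$ times the average of $(\rho\chi\one_{\cG^c})(\pi\tau r)$ over the coset. Averaging over all cosets, we obtain
$$|(I-\Pi)\bar\theta(r)|\le\frac{C\sqrt N}{|S|!}\sum_\pi\big[\rho\chi\,(L^{-k}+\one_{\cG^c})\big](\pi r).$$
By Lemma~\ref{cut}(a), \eqref{sym} is at most $C\sqrt N\,d^{-10}$. The same argument applies to the rows of $\Pi H(I-\tilde\Pi)$, with permutations of $S'$, because $\Pi$ depends only on the coordinates in $S$. Summing over columns and rows, the last two terms of \eqref{split} contribute $O(d^{-7})$.

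It remains to prove
\begin{equation}\label{proj}
E\,\one_\cK\|\Pi\Gamma\tilde\Pi\|_F^2\le CL^{12}A^2/d .
\end{equation}
Each entry of $\Gamma$ has second moment at most $1/(d-1)$, and at most $p^3$ entries are nonzero. So \eqref{proj} holds if $p\le L$, and we now assume $p>L$.

\emph{Step 2: heavy bins are well filled.} Let $I\subset[-x_0,x_0]$ be an interval and $q=\mu(I)$. For each $j$, let $n_j$ be the number of $i<j$ with $ij\in S$. Let $M_j$ be the number of these for which $r_{ij}\in I$. Condition on $u_1,\ldots,u_{j-1}$, and suppose that their mutual inner products are at most $x_0$ in absolute value. Then $M_j$ has mean $n_jq$. By Lemma~\ref{tri}, its second moment is at most $n_jq(1+Cpq)$. For $t=1/\{2(1+Cpq)\}$, the conditional mean of $e^{-tM_j}$ is therefore at most $\exp(-3tn_jq/4)$. Iterating over $j$ and using Markov's inequality gives
$$P\Big(r\in\cK,\ \sum_jM_j\le|S|q/2\Big)\le e^{-t|S|q/4}\le e^{-c\min(Nq,\,p)} .$$

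Cut each heavy bin $B$ into $4k^2$ equal parts. Outside an event of negligible probability, every part contains at least $cN\mu(B)$ of the points $r_e$, $e\in S$. By Markov's inequality for derivatives, a polynomial $q_B$ of degree less than $k$ satisfies $|q_B|\ge\frac12\sup_B|q_B|$ throughout one of these parts. Consequently, for all such polynomials,
\begin{equation}\label{fill}
\sum_{e\in S:\,r_e\in B}q_B(r_e)^2\ge cN\int_Bq_B^2\,d\mu .
\end{equation}
The same holds for $S'$.

\emph{Step 3: the projected kernel.} We construct a nonrandom orthonormal system $(\phi_a)$ in $L^2(\mu)$, with weights $w_a$. On each heavy bin take an orthonormal basis of the polynomials of degree less than $k$, with weights equal to a large constant $C$. Cut the light bins into intervals $I$ with $\mu(I)\le e^{-d}$, and take $\phi_a=\one_I/\sqrt{\mu(I)}$ with weight $N\mu(I)$. By pairwise independence, the probability that two of the $r_e$ share such an interval is negligible. The weights satisfy
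$$\max_aw_a\le C,\qquad\sum_aw_a\le CKL\le CL^6A\sqrt{d/m}.$$
By \eqref{fill}, outside an event of negligible probability,
$$|\Pi v|^2\le\sum_a\frac{w_a}N\Big(\sum_{e\in S}\phi_a(r_e)v_e\Big)^2\qquad\text{for all }v\in\R^S,$$
and likewise for $\tilde\Pi$. Applying this inequality in each index,
$$\|\Pi\Gamma\tilde\Pi\|_F^2\le\frac1{N^2}\sum_{a,b}w_aw_bF_{ab}^2,\qquad F_{ab}=\sum_{ij\in S,\ il\in S'}\phi_a(r_{ij})\phi_b(r_{il})(r_{jl}-r_{ij}r_{il}).$$

Denote a summand of $F_{ab}$ by $\zeta_{ijl}$. Its second moment is at most $1/(d-1)$, by the representation in the proof of Lemma~\ref{tri}. Replacing $u_l$ by $2r_{il}u_i-u_l$ changes the sign of $\zeta_{ijl}$, and the same is true for the corresponding reflection of $u_j$. Hence two summands are orthogonal unless they involve the same three indices, or they have the same pair $\{j,l\}$ and different first indices. In the second case they are independent given $u_j$ and $u_l$, and each has conditional mean $g_{ab}(r_{jl})$, where
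$$g_{ab}(z)=\iint\phi_a(x)\phi_b(y)(z-xy)\Lambda(x,y,z)\,d\mu(x)\,d\mu(y).$$
Thus $EF_{ab}^2\le Cp^3/d+2p^4\int g_{ab}^2\,d\mu$. Bessel's inequality and Lemma~\ref{tri} give $\sum_{a,b}\int g_{ab}^2\,d\mu\le C/d$. We conclude that the left side of \eqref{proj} is at most
$$\frac C{pd}\Big(\sum_aw_a\Big)^2+\frac Cd\le\frac{CL^{12}A^2}{pm}+\frac Cd .$$
Since $p+m=d+1$, we have $pm\ge d$. This proves \eqref{proj} and the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{tv}}

\emph{The upper bound.} Let $F$ be the distribution function of $\mu$, and put $g=\Phi^{-1}\circ F$. Then $z_e=g(r_e)$ is standard normal. We have
\begin{equation}\label{gprime}
c\sqrt d\le g'(x)\le\frac{Cd}{1-|x|}\quad(|x|<1),\qquad g'(x)\le CL\sqrt d\quad(|x|\le x_0).
\end{equation}
The lower bound follows from $(-\log f)''\ge d-3$ and the contraction theorem of Caffarelli (2000), which says that $g^{-1}$ is then $(d-3)^{-1/2}$-Lipschitz. For the upper bounds let $x\ge0$. The normal hazard rate is bounded below on $[0,\infty)$, so $g'(x)\le Cf(x)/(1-F(x))$. The density $f$ stays within a constant factor of $f(x)$ on $[x,x+(1-x)/d]$. If $x\le x_0$, it also does so on $[x,x+1/(dx_0)]$. This proves \eqref{gprime}.

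Let $\nabla$ be the gradient on the product of the spheres. Direct computation gives
$$|\nabla r_e|^2=2(1-r_e^2),\qquad\operatorname{div}\nabla r_e=-2(d-1)r_e,\qquad\langle\nabla r_e,\nabla r_{e'}\rangle=\Gamma_{ee'}\quad(e\ne e').$$
Define the vector field $V_e=b(r_e)\nabla r_e$, where $b(x)=1/\{2(1-x^2)g'(x)\}$. Then $V_ez_e=1$. Since $f/g'=\Phi'(g)$,
$$\operatorname{div}V_e=\frac{(2(1-x^2)fb)'}{f}(r_e)=\frac{(f/g')'}{f}(r_e)=-z_e .$$

Let $h:\R^\cE\to[0,1]$ be measurable and symmetric, and let $\gamma$ be the standard normal law on $\R^\cE$. Put
$$h_t(z)=\int h\big(e^{-t}z+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y),\qquad\mathcal L=\sum_e(\partial_e^2-z_e\partial_e).$$
Then $h_t$ is symmetric and $\partial_th_t=\mathcal Lh_t$. Gaussian integration by parts and Bessel's inequality bound its gradient and Hessian:
$$|\partial h_t|\le Ce^{-t}(1+t^{-1/2}),\qquad\|\partial^2h_t\|_F\le Ce^{-t}(1+t^{-1}).$$
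Apply the divergence theorem to $\chi\,(\partial_eh_t)(z)\,V_e$ and sum over $e$. No boundary term arises, because $1/(1-r_e^2)\le\tr\Omega$ and $\chi$ decays faster than any power of $\tr\Omega$. We obtain
\begin{equation}\label{stein}
-E\,\chi\mathcal Lh_t=E\,\chi\sum_{e\ne e'}\Gamma_{ee'}\,b(r_e)g'(r_{e'})\,\partial_e\partial_{e'}h_t+E\sum_e(V_e\chi)\,\partial_eh_t .
\end{equation}

On $\cK$ we have $b(r_e)g'(r_{e'})\le CL$. So Lemma~\ref{key} bounds the contribution of $\cK$ to the first term by $CL^7Ad^{-1/2}e^{-t}(1+t^{-1})$.

For the second term, note that the derivative of $R$ along $\nabla r_{ij}$ is $BR+RB$. Here $B=E_{ij}+E_{ji}-r_{ij}(E_{ii}+E_{jj})$, and the $E_{ij}$ are matrix units. The derivative of $\tr\Omega$ is therefore $-4\Omega_{ij}+2r_{ij}(\Omega_{ii}+\Omega_{jj})$. On $\cK$, the vector of these derivatives has norm at most $C(1+x_0\sqrt p)\tr\Omega\le CL\tr\Omega$, and $b(r_e)\le C/\sqrt d$. Hence on $\cK$
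$$\Big(\sum_e(V_e\chi)^2\Big)^{1/2}\le\frac{CL}{\sqrt d}\,Y^s\chi\le\frac{CL}{\sqrt d}.$$

The product of $\chi$ and any fixed power of $\tr\Omega$ is at most $d^C$. Together with \eqref{gprime}, this shows that $\cK^c$ contributes to \eqref{stein} only a negligible multiple of $e^{-t}(1+t^{-1})$. Altogether,
\begin{equation}\label{larget}
|E\,\chi\mathcal Lh_t|\le CL^7Ad^{-1/2}e^{-t}(1+t^{-1}).
\end{equation}

For very small $t$ we use a cruder estimate. The law of $z$, weighted by $\chi$, has the smooth density $q=\rho\chi/\prod_ef(r_e)$ with respect to $\gamma$. Where $q>0$, \eqref{gprime} bounds $|\partial\log q|$ by a fixed polynomial in $d$ and $\tr\Omega$. So $\int|\partial q|\,d\gamma\le d^C$, and for $t\le1$
\begin{equation}\label{smallt}
|E\,\chi\mathcal Lh_t|=\Big|\int\langle\partial q,\partial h_t\rangle\,d\gamma\Big|\le d^Ct^{-1/2}.
\end{equation}
Integrate \eqref{smallt} over $t\le e^{-L}$ and \eqref{larget} over $t>e^{-L}$. This gives
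$$\Big|E\,\chi h(z)-E\chi\int h\,d\gamma\Big|\le CL^8A/\sqrt d .$$
Lemma~\ref{cut}(b) removes the cutoff. Both $A^{-m'/2}$ and $A/\sqrt d$ equal $d^{-1/2+1/(m'+2)}$, and $1/(m'+2)\le1/(m+2)+\varepsilon$. Taking the supremum over $h$,
$$\Delta_{n,p}\le Cd^{-\frac12+\frac1{m+2}+9\varepsilon}.$$
Renaming $\varepsilon$ gives the upper bound.

\emph{The lower bound.} Let $M=\sqrt{d/N}\sum_er_e$, and define $M^*$ from the independent sample. Then $EM^{*3}=0$. By sign symmetry, only triangles contribute to $EM^3$, and $E\,r_{12}r_{23}r_{13}=d^{-2}$. So
$$EM^3=6\binom p3d^{-2}(d/N)^{3/2}\ge cd^{-1/2}.$$
The variables $\langle u_j,\sum_{i<j}u_i\rangle$ are martingale differences with $L^a$ norms at most $C_a\sqrt{p/d}$. By Burkholder's inequality, $M$ has bounded moments of every order, and so has $M^*$. Couple $M$ and $M^*$ so that they differ with probability at most $\Delta_{n,p}$. H\"older's inequality gives $cd^{-1/2}\le C_a\Delta_{n,p}^{1-3/a}$ for every $a>3$, which proves the lower bound.

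\emph{The case $p\ge n$.} Here $\det R=0$ almost surely. The set of vectors having some rearrangement with zero determinant is a finite union of zero sets of nonzero polynomials. It is symmetric and has Lebesgue measure zero, so $\Delta_{n,p}=1$. \qed

\subsection{Proof of Lemma \ref{gap}}

In (a), take $U_i=u_i$. In (c), let $U_i\in S_n$ encode the ranks of $X_i$, so that the statistic is a function of $U_i^{-1}U_j$. In (b), replace $X_i$ by $U_iX_i$, where the $U_i$ are independent and uniform on $A_n$. This does not change the law of the data under $\mathbf H_0$. Given the original columns, the observed statistic is $T(X_i,U_i^{-1}U_jX_j)$, and its reference distribution does not depend on the $U_i$. So (H) holds in all three cases.

Let $\mathsf K$ be the integral operator with kernel $P(P_{ij}\le u\mid U_i,U_j)-u$. Then $\lambda$ is the supremum of the norms of these operators. Each $\mathsf K$ annihilates constants, has Hilbert--Schmidt norm at most one, and commutes with the action of $O(d)$, $A_n$ or $S_n$. If $\mathsf K\ne0$, the top eigenspace of $\mathsf K^*\mathsf K$ is thus an invariant space orthogonal to the constants. Its dimension times $\|\mathsf K\|^2$ is at most one. Spaces of nonconstant spherical harmonics have dimension at least $d=n-1$, and so have the nontrivial irreducible representations of $A_n$ for $n\ge6$. This proves (a) and (b).

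For $S_n$, the only other irreducible representation of dimension below $n-1$ is the sign. The corresponding eigenvalue of $\mathsf K$ is $\omega=E[\sgn(U_i^{-1}U_j)\one\{P_{ij}\le u\}]$. Exchanging two entries reverses the sign. If $P'_{ij}$ is the $p$-value after the exchange, then $2|\omega|\le P(|P_{ij}-P'_{ij}|>x)+2x$ for every $x>0$. This proves (c). \qed

\subsection{Proof of Theorem \ref{couple}}

We may assume that $p$ is large. Under (H) the $P_e$ are pairwise independent, and for each $j$ the variables $(P_{ij})_{i<j}$ are independent and uniform. If (H) holds only conditionally, we prove the bounds \eqref{tvs} and \eqref{four} below conditionally and then average them.

\emph{Step 1: a grid.} Let $u_0$ be the power of two in $(p^{-7/4}/2,\,p^{-7/4}]$. For each power of two $v\in[u_0,1/4]$, cut $[v,2v]$ into $\lceil(\eta v)^{-5\kappa}\rceil$ equal cells, and reflect these cells about $1/2$. Call the endpoints $t_1,\ldots,t_K$. Put $v_a=\min(t_a,1-t_a)$ and $\sigma_a=(\eta v_a)^{2\kappa}$. Then
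\begin{equation}\label{grid}
\#\{a:v_a\ge v\}\le C(\eta v)^{-5\kappa},\qquad\sum_a(\eta v_a)^\theta\le C\eta^{\theta-5\kappa}\quad(\theta\ge6\kappa).
\end{equation}
Also $K\le Cp^{14\kappa}$ and $\min_a\sigma_a\ge cp^{-6\kappa}$.

Let $I_a=(u_0,t_a]$ if $t_a\le1/2$, and $I_a=(t_a,1-u_0)$ otherwise. Define
$$\psi_a(x)=\frac{\one\{x\in I_a\}-|I_a|}{\sigma_a\sqrt{Nv_a}},\qquad W=\sum_e\psi(P_e)\in\R^K .$$
Call a $p$-value \emph{extreme} if it lies outside $(u_0,1-u_0)$. Let $\tau$ be the counting measure of the extreme $p$-values. Define $\tau^*$ and $W^*$ from the independent array, and let $G$ be an independent standard normal vector in $\R^K$. We claim that
\begin{equation}\label{tvs}
d_{TV}\big((\tau,W+G),\,(\tau^*,W^*+G)\big)\le C\eta^\kappa .
\end{equation}

\emph{Step 2: proof of \eqref{tvs}.} For a measurable set $\mathcal A$, put $\Psi(\tau,w)=P((\tau,w+G)\in\mathcal A)$. Its gradient in $w$, the Frobenius norm of its Hessian, and its third derivatives in unit directions are bounded by absolute constants.

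We replace the rows $(P_{ij})_{i<j}$ by independent rows, for $j=p,p-1,\ldots,2$ in turn. At stage $j$, condition on $U_1,\ldots,U_{j-1}$, on the $\xi$'s among these indices, and on the rows already replaced. The other rows then make a fixed contribution $(\tau_0,w_0)$. Let $(\tau_1,\Delta)$ be the contribution of row $j$, and let $Z$ be its number of extreme entries. Considering the cases $Z=0$, $Z=1$ and $Z\ge2$ separately, we find
\begin{align*}
\Psi(\tau_0+\tau_1,w_0+\Delta)={}&\Psi+\langle\partial\Psi,\Delta\rangle+\tfrac12\Delta'(\partial^2\Psi)\Delta+\sum_{i:\,P_{ij}\text{ extreme}}\big[\Psi(\tau_0+\delta_{P_{ij}},w_0)-\Psi\big]\\
&+O\big(|\Delta|^3+Z|\Delta|+Z(Z-1)\big).
\end{align*}
Here $\Psi$ and its derivatives are evaluated at $(\tau_0,w_0)$. Each $P_{ij}$ is conditionally uniform. So the explicit terms have the same conditional mean for the original row and its replacement, except for the off-diagonal part of the quadratic term. That part is bounded by $C\|B_j\|_F$, where
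$$B_j=\sum_{i\ne i'}E\big[\psi(P_{ij})\psi(P_{i'j})'\mid U_i,U_{i'}\big].$$

Let $\mathsf K_i^a$ be the operator with kernel $P(P_{ij}\in I_a\mid U_i,U_j)-|I_a|$. Its squared Hilbert--Schmidt norm is at most $v_a$. Its operator norm is at most $2\lambda$ by definition, and at most $v_a$ by Schur's test. The $(a,b)$ entry of a summand of $B_j$ is the kernel of $\mathsf K^a_i(\mathsf K^b_{i'})^*$ at $(U_i,U_{i'})$, divided by $N\sigma_a\sigma_b\sqrt{v_av_b}$. This kernel has mean zero in each variable, so summands with different sets $\{i,i'\}$ are orthogonal. For $v_a\le v_b$ it follows that
$$E(B_j)_{ab}^2\le\frac{Cp^2\min(2\lambda,v_a)^2\,v_b}{N^2\sigma_a^2\sigma_b^2\,v_av_b}\le\frac C{p^2}(\eta v_a)^{1/2-8\kappa}.$$
By symmetry and \eqref{grid}, $E\|B_j\|_F\le Cp^{-1}\eta^{1/4-9\kappa}$.

The mean of the remainder involves only one row, whose entries are unconditionally independent and uniform. A centered binomial variable with mean at most $y$ has third absolute moment at most $C(y+y^{3/2})$. Since $Nv_a\ge cp^{1/4}$,
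$$E|\Delta|^3\le K^{1/2}\sum_aE|\Delta_a|^3\le Cp^{39\kappa-9/8}.$$
At an extreme point, $|\psi|\le Cp^{13\kappa-1}$. The sum of $\psi$ over the other entries of the row has $L^2$ norm at most $Cp^{13\kappa-1/2}$. Hence
$$E\,Z|\Delta|\le Cpu_0\,p^{13\kappa-1/2}\le Cp^{13\kappa-5/4},\qquad EZ(Z-1)\le4p^2u_0^2\le4p^{-3/2}.$$
Summing over the rows proves \eqref{tvs}, since $40\kappa<1/8$ and $\eta\ge1/p$.

\emph{Step 3: the coupling.} By \eqref{tvs}, we can couple the two arrays with normal vectors $G$ and $G^*$ so that $\tau=\tau^*$ and $W+G=W^*+G^*$, except with probability $C\eta^\kappa$. By Markov's inequality for sixth moments and \eqref{grid}, $|G_a|+|G_a^*|\le(\eta v_a)^{-\kappa}$ for all $a$, except with probability $C\eta^\kappa$. On these events $Q=Q^*$ in the extreme region, and
$$|Q(t_a)-Q^*(t_a)|\le\sqrt{Nv_a}\,(\eta v_a)^\kappa\qquad\text{for all }a .$$

It remains to control $Q(u)-Nu$ inside the cells. For an interval $I$ of length $q\ge1/N$,
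\begin{equation}\label{four}
E\Big(\sum_e(\one\{P_e\in I\}-q)\Big)^4\le C(Nq)^2 .
\end{equation}
To see this, expand the power. A term vanishes if some index occurs in only one of its four factors, so only $O(p^4)$ terms remain. Those with a single pair $e$ contribute at most $Nq$ in total. Each of the others is at most $4q^2$, by pairwise independence.

Every cell has length $q\ge1/N$. Bisect it repeatedly until the pieces have length in $[1/N,2/N)$. By \eqref{four}, the largest increment of $Q(u)-Nu$ over the pieces at level $l$ has $L^4$ norm at most $C2^{-l/4}\sqrt{Nq}$. Monotonicity of $Q$ controls the fluctuation within the last pieces. So the oscillation over the cell has $L^4$ norm at most $C\sqrt{Nq}$.

The cells in $[v,2v]$ satisfy $\sum q^2\le v^2(\eta v)^{5\kappa}$. Therefore the probability that one of them has oscillation above $\sqrt{Nv}\,(\eta v)^\kappa$ is at most $C(\eta v)^\kappa$. Summing over $v$ gives $C\eta^\kappa$. The same bound applies to the reflected cells and to $Q^*$. This proves \eqref{weighted}. \qed

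\subsection{Proofs of Corollary \ref{cor} and Theorem \ref{joint}}

For $u\le N^{-1/(1+2\kappa)}$, the right side of \eqref{weighted} is less than one, so $Q(u)=Q^*(u)$. With probability tending to one, this interval contains more than $p^\kappa$ of the $P_e^*$. This proves (a).

A monotone function with variance one and mean zero satisfies $|a(u)|\le\min(u,1-u)^{-1/2}$. Summing over dyadic intervals, $\int\min(u,1-u)^{1/2+\kappa}|da(u)|\le C$. Integration by parts and \eqref{weighted} prove (b).

By \eqref{weighted}, $|HC-HC^*|\le C(\log N)^{-\kappa}=o(1/b_N)$ with probability tending to one. In view of the corollary, it suffices to prove Theorem~\ref{joint} for independent uniform variables.

The approximation of Koml\'os, Major and Tusn\'ady (1975) replaces $HC$, with error $O_P((\log N)^{-1/2})$, by the supremum of a standardized Brownian bridge over the same interval. This is the supremum $M$ of a stationary Gaussian process with covariance $e^{-|t|}$, over an interval of length $\ell\sim\frac12\log N$. By Darling and Erd\H os (1956),
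$$\sqrt{2\log\ell}\,M-2\log\ell-\tfrac12\log\log\ell+\tfrac12\log\pi$$
has the standard Gumbel limit; see also Jaeschke (1979). This gives the limit of $Z_3$.

Put $w=\log N/N$, and condition on the points above $w$. This determines $Z_3$. The $(1+o_P(1))\log N$ remaining points are independent and uniform on $(0,w)$, so $Z_2$ has the exponential limit conditionally.

Finally, condition on the points below $1/\log N$. With probability tending to one, they determine $Z_2$ and $Z_3$. Replace $a_n$ by the function that vanishes below $1/\log N$ and equals $a_n$, recentered, above that point. By uniform integrability, this changes $Z_1$ by $o_P(1)$. Lindeberg's theorem now gives the normal limit conditionally. \qed

\subsection{Proof of Theorem \ref{power}}

Put $t_N=\sqrt{2\log N/n}$, which tends to zero.

\emph{Part (a).} Take any sequence of matrices in $\mathcal C(\beta,\vartheta)$. If some $|\sigma_e|\ge2t_N$, then $|r_e|\ge1.5\,t_N$ with probability tending to one. Since $P_e\le2e^{-dr_e^2/2}$, it follows that $Z_2\to0$ and the test rejects. We may therefore assume that $\max_e|\sigma_e|\le2t_N$.

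Let $\mathcal S$ be a set of $\lceil N^{1-\beta}\rceil$ pairs with $|\sigma_e|\ge\sqrt\vartheta\,t_N$. Fix $x>0$ with $x^2<1-\beta$. We claim that, with probability tending to one,
\begin{equation}\label{signal}
\text{at least }N^{1-\beta-x^2-o(1)}\text{ pairs in }\mathcal S\text{ have }P_e\le N^{-(\sqrt\vartheta+x)^2+o(1)} .
\end{equation}
We may assume unit variances. The sample covariance matrix then has the law of $(\hat\sigma_{ij})=\Sigma^{1/2}G'G\Sigma^{1/2}/d$, where $G$ is a standard normal $d\times p$ matrix. Let $M$ count the pairs $e\in\mathcal S$ for which the event $A_e=\{\sgn(\sigma_e)(\hat\sigma_e-\sigma_e)\ge xt_N\}$ occurs.

Each $\hat\sigma_e$ is an average of $d$ independent terms with uniformly bounded exponential moments and variance $1+o(1)$. For distinct pairs the terms have covariance $o(1)$. Cram\'er's moderate deviation estimate gives $P(A_e)=N^{-x^2+o(1)}$. Bernstein's inequality, applied to the sum of two such averages, gives $P(A_e\cap A_{e'})\le N^{-2x^2+o(1)}$. By the Paley--Zygmund inequality, $P(M\ge EM/2)\ge N^{-o(1)}$.

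The same lower bound holds if we also require all columns of $G\Sigma^{1/2}$ to have norm at most $2\sqrt d$. By Gaussian concentration, $G$ lies within Frobenius distance $o_P(\sqrt{\log N})$ of this event. Such a perturbation moves each column of $G\Sigma^{1/2}$ by at most the same amount. It thus moves all the $\hat\sigma_e$ by $o_P(t_N)$, uniformly. Since $\max_i|\hat\sigma_{ii}-1|=o_P(1)$, claim \eqref{signal} follows.

If $\vartheta>(1-\sqrt{1-\beta})^2$, choose $x$ with $\sqrt\vartheta+x>1$. Then $Z_2\to0$, and the test rejects.

Otherwise $\beta<3/4$ and $\beta-1/2<\vartheta<1/4$. Take $x=\sqrt\vartheta$ and $u=N^{-\nu}$, where $\nu<4\vartheta$ is so close to $4\vartheta$ that $1-\beta-\vartheta>(1-\nu)/2$. By \eqref{signal}, the pairs in $\mathcal S$ contribute at least $N^c\sqrt{Nu}$ to $Q(u)$, for some $c>0$.

The pairs with $\sigma_e=0$ have uniform $p$-values, so their contribution has mean at least $Nu-pu$. For two such pairs $ij$ and $kl$, the $p$-values are independent as soon as one of the four indices has zero correlation with both indices of the other pair. Dependence therefore requires $\sigma_{ik}\sigma_{jl}\ne0$ or $\sigma_{il}\sigma_{jk}\ne0$. As $\Sigma$ has at most $3p$ nonzero entries, this occurs for $O(p^2)$ choices, and each covariance is at most $u$. So these pairs contribute at least $Nu-O_P(\sqrt{Nu})$. Thus $HC\ge N^c/2$ with probability tending to one, and the test rejects.

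\emph{Part (b).} Take zero means and unit variances. Put $\varrho=\sqrt\vartheta\,t_N$, $a=\lfloor p/2\rfloor$ and $q=2N^{1-\beta}/(p-a)$. Let $x_1,\ldots,x_a$ be independent. Independently for each $j>a$, with probability $q$ choose $i\le a$ uniformly and let $x_j=\varrho x_i+\sqrt{1-\varrho^2}\,y_j$. Otherwise let $x_j=y_j$. The $y_j$ are independent standard normal variables.

This creates $(2+o_P(1))N^{1-\beta}=o_P(p)$ entries equal to $\varrho$. Repeated choices of $i$ create $o_P(p)$ further nonzero entries. So the random correlation matrix lies in $\mathcal C(\beta,\vartheta)$ with probability tending to one.

Let $\ell_{ij}$ be the likelihood ratio of correlation $\varrho$ against independence, based on $(X_i,X_j)$. Given $X_1,\ldots,X_a$, the mixture is a product measure. Its likelihood ratio is $\prod_{j>a}(1+Y_j)$, where $Y_j=(q/a)\sum_{i\le a}(\ell_{ij}-1)$. By subadditivity of the squared Hellinger distance, the squared total variation distance to the null law is at most $\sum_jE_0\min(Y_j^2,|Y_j|)$.

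Given $X_j$, the variables $\zeta_i=q\ell_{ij}/a$ are independent with mean $q/a$. Split each of them according to whether $\zeta_i\le1$, and center both parts. Bound the first part in $L^2$ and the second in $L^1$. For every $\theta\in[1,2]$ this gives
$$\sum_jE_0\min(Y_j^2,|Y_j|)\le Cp\,a\,E_0\min(\zeta_1^2,\zeta_1)\le CN^{1-\beta\theta}E_0\ell_{1p}^\theta .$$
A Gaussian integral gives
$$E_0\ell_{1p}^\theta=\big\{(1-\varrho^2)^{\theta-1}(1-(\theta-1)^2\varrho^2)\big\}^{-n/2}=N^{\theta(\theta-1)\vartheta+o(1)} .$$
Take $\theta=2$ if $\beta\le3/4$, and $\theta=1/(1-\sqrt{1-\beta})$ otherwise. The exponent $1-\beta\theta+\theta(\theta-1)\vartheta$ vanishes at $\vartheta=\vartheta^*(\beta)$ and is negative for smaller $\vartheta$. So the total variation distance tends to zero, which proves (b). \qed

\end{document}
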